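\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{jheppub}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\title{A worldsheet for Pleba\'nski-Demia\'nski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We extend the worldsheet description of the Kerr black hole to non-zero cosmological constant and acceleration. One weighted worldsheet integral of the self-dual curvature sources the linearised Pleba\'nski-Demia\'nski solution, with all seven of its parameters. The same weight defines an action for a Kerr-Newman-(anti-)de Sitter probe which obeys a Newman-Janis shift, to all orders in spin and curvature, in every self-dual Einstein-Maxwell background. For $\Lambda\neq0$ the shifted worldline of a neutral probe is a conformal circle rather than a geodesic. In self-dual Kerr-Newman-NUT-(anti-)de Sitter backgrounds we find the Carter and R\"udiger constants in closed form, and prove Liouville integrability at finite spin.
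}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

Newman and Janis (NJ) found that spin can be given to a black hole by moving it an imaginary distance~\cite{NJ}. For one chiral half $\Psi$ of the Weyl tensor, and with a suitable orientation,
\begin{equation}
\Psi^{\text{Kerr}}(\bv X)=\Psi^{\text{Schwarzschild}}(\bv X-i\bv a)\,.
\label{eq:NJ}
\end{equation}
The displaced point is a complex centre of mass~\cite{NW}. The shift also explains the exponential form of the Kerr three-point amplitude~\cite{GOV,CHKL,AHO}, which is equivalent to the tower of multipole couplings in the worldline effective action~\cite{LS,Vines}.

Guevara, Maybee, Ochirov, O'Connell and Vines~\cite{GMOOV} summed this tower into an integral over a worldsheet, swept out by imaginary geodesics along the spin. They showed that the shift governs the interactions of the black hole at linear order in the curvature. The strongest extension we know of is due to Kim~\cite{Kim1,Kim2,Kim3}. He constructed Kerr and Kerr-Newman actions to all orders in spin and curvature. In a self-dual Ricci-flat background his neutral probe follows a complex geodesic, and a Killing-Yano tensor supplies exact constants of motion. In this picture the worldsheet is a Misner string joining two Taub-NUT instantons~\cite{Kim0}.

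These results concern $\Lambda=0$ and black holes which fall freely. Kerr belongs, however, to the Pleba\'nski-Demia\'nski (PD) family~\cite{PD,GP}. Its seven parameters are the mass $m$, the NUT-like parameter $n$, the charges $e$ and $g$, the spin length $a$, the acceleration $\alpha$ and the cosmological constant $\Lambda$. Ref.~\cite{GMOOV} left open whether a worldsheet can accommodate the last two. The PD curvature is known to be a double copy~\cite{LMNO}, and a link to complex accelerated worldlines was suggested in ref.~\cite{BDW}. A disk source for Kerr-(A)dS is also known~\cite{CPT}. These works do not provide a probe action. Nor does Kim's argument carry over directly, because it uses the flatness of the anti-self-dual spin connection, which fails for $\Lambda\neq0$.

Here we include both parameters. Our worldsheet Lagrangian is the self-dual Weyl two-form multiplied by a weight $f(\sigma)-is$, where $s$ is the spin and $\sigma$ is the distance along the spin axis. The function $f$ solves
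\begin{equation}
f''+\frac{\Lambda}{3}f=T\,,
\end{equation}
where $T$ is the tension of the string that accelerates the black hole. The worldsheet ends where the weight vanishes. We establish three results.
\begin{enumerate}
\item The worldsheet sources the linearised PD curvature, to all orders in $a$ and exactly in $\alpha$ and $\Lambda$. In particular, we obtain all single-Weyl Wilson coefficients of Kerr-(A)dS as functions of $\Lambda a^2$.
\item In any self-dual Einstein-Maxwell background, with any $\Lambda$, the action of a free probe collapses exactly onto one complex worldline. For a neutral probe this is a conformal circle, with acceleration proportional to $\Lambda$.
\item In self-dual Kerr-Newman-NUT-(A)dS backgrounds this motion is Liouville integrable, with no expansion in the spin.
\end{enumerate}
At $\Lambda=\alpha=0$ we recover Kim's action and, at linear order, that of ref.~\cite{GMOOV}. As in those works, the comparison with the black hole itself is made at linear order. The nonlinear completion is singled out by the shift, and we do not derive it from black-hole perturbation theory.

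Section~\ref{sec:source} finds the source of the PD field. Section~\ref{sec:action} promotes it to a nonlinear action and derives the exact shift. Section~\ref{sec:eom} treats the equations of motion and their conserved quantities. Two appendices contain the longer calculations.

\section{From curvature to action}
\label{sec:source}

We use signature $(-,+,+,+)$ and Gaussian units with $G=1$, and write $k=\Lambda/3$. For an orthonormal frame $e_a$ with coframe $\theta^a$, let
\begin{equation}
\d\theta^a=-\omega^a{}_b\wedge\theta^b\,,\qquad
C^{ab}=\d\omega^{ab}+\omega^a{}_c\wedge\omega^{cb}-k\,\theta^a\wedge\theta^b\,.
\label{eq:structure}
\end{equation}
On an Einstein space, $C^{ab}$ is the Weyl two-form. We will need the chiral combinations~\cite{Plebanski}
\begin{equation}
\begin{gathered}
B^i=\theta^0\wedge\theta^i+\tfrac i2\epsilon^{ijl}\theta^j\wedge\theta^l\,,\qquad
\Gamma^i=\omega^{0i}+\tfrac i2\epsilon^{ijl}\omega^{jl}\,,\\
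C^i=C^{0i}+\tfrac i2\epsilon^{ijl}C^{jl}\,,\qquad
C^\pm=\tfrac12\big(C^{03}\mp iC^{12}\big)\,.
\end{gathered}
\end{equation}
Note that $C^-=\frac12C^3$. We call the $B^i$ anti-self-dual, and split the Maxwell field $F=\d A=F^++F^-$ accordingly. On an Einstein space $C^i=\Psi^{ij}B^j$, with $\Psi^{ij}$ symmetric and trace-free. A \emph{self-dual background} is a complex Einstein space with $\Psi^{ij}=0$, carrying a Maxwell field with $F^-=0$. Such a field has no stress tensor, so the Einstein-Maxwell equations hold.

\subsection{The shifted Coulomb field}

We take the PD solution from eqs.~(5), (6) and (9) of ref.~\cite{GP}, and define
\begin{equation}
\kappa=k+\alpha^2\,,\qquad \Xi=1+\kappa a^2>0\,.
\end{equation}
The constants called $(\omega,k,\epsilon)$ there are set to $(a,1,1-\kappa a^2)$, which selects the branch containing Kerr. We linearise in $m,n,e,g$ and keep $a,\alpha,\Lambda$ finite.

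The zeroth-order metric is eq.~(23) of ref.~\cite{GP} at $m=e=g=0$, in coordinates $(t,r,\vartheta,\varphi)$. The substitution
\begin{equation}
X+iY=\sqrt{(r^2+a^2)/\Xi}\,\sin\vartheta\;e^{i(\Xi\varphi-\kappa at)}\,,\qquad Z=r\cos\vartheta
\end{equation}
removes $a$ from it. What remains is the space of constant curvature $k$, with coframe
\begin{equation}
\theta^0=\frac{\cN}{\Omega}\,\d t\,,\qquad
\theta^i=\frac1\Omega\bigg[\d X^i+\frac{\kappa X^i\,\bv X\cdot\d\bv X}{\cN(1+\cN)}\bigg]\,,
\label{eq:frame}
\end{equation}
where $\bv X=(X,Y,Z)$, $\cN=\sqrt{1-\kappa\bv X^2}$ and $\Omega=1-\alpha Z$.

The principal directions of the solution are those of the two-form
\begin{equation}
\tfrac12\,\d\big[a(r^2+a^2)\sin^2\!\vartheta\,\d\varphi-(r^2+a^2\sin^2\!\vartheta)\,\d t\big]
=\d t\wedge(\bv X\cdot\d\bv X)+a\,\d X\wedge\d Y\,.
\end{equation}
Its anti-self-dual part is $\frac12\Omega^2\lambda^iB^i$, where
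\begin{equation}
\begin{aligned}
\bv\lambda&=\bv X-ia\Big(\cN\,\hat{\bv Z}+\frac{\kappa Z}{1+\cN}\bv X\Big)\,,\\
\bv\lambda^2&=\Xi\,(X^2+Y^2)+(Z-ia)^2=(r-ia\cos\vartheta)^2\,.
\end{aligned}
\label{eq:lambda}
\end{equation}
The linearised PD fields are therefore
\begin{equation}
\Psi^{ij}_{\text{PD}}=(m-in)\,\Omega^3\,\frac{3\lambda^i\lambda^j-\bv\lambda^2\delta^{ij}}{(\bv\lambda^2)^{5/2}}\,,\qquad
F^-_{\text{PD}}=-\frac{e-ig}{2}\,\frac{\Omega^2\lambda^iB^i}{(\bv\lambda^2)^{3/2}}\,.
\label{eq:PD}
\end{equation}
For $k=\alpha=0$ this is eq.~\eqref{eq:NJ}. In general $\bv\lambda$ still vanishes on the line $X=Y=0$, $Z=ia$, but that line is now accelerated.

\subsection{Worldsheet on the axis}

The axis $\Pi=\{X=Y=0\}$ is a totally geodesic timelike surface. On it, $\theta^3=\d\sigma$, $\theta^0=N\d t$ and $\omega^{03}=N'\d t$, where
\begin{equation}
\d\sigma=\frac{\d Z}{(1-\alpha Z)\sqrt{1-\kappa Z^2}}\,,\qquad
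N=\frac{\sqrt{1-\kappa Z^2}}{1-\alpha Z}\,,\qquad
N'=\frac{\alpha-\kappa Z}{1-\alpha Z}\,.
\end{equation}
A prime denotes $\d/\d\sigma$. All other $\theta^a$ and $\omega^{ab}$ pull back to zero. We orient worldsheets with $\d\sigma$ first, and let $\sigma_*$ be the value of $\sigma$ at $Z=ia$.

Let $\delta$ denote a first-order perturbation of the fields, of compact support. We claim that the source of the PD solution is the coupling
\begin{equation}
\delta I=-2\Re\int_{\Pi[\sigma_*,\infty)}\big(w\,\delta C^++Q\,\delta F^+\big)\,,
\label{eq:source}
\end{equation}
with
\begin{equation}
w=\frac{m-in}{\Xi^2}\,\frac{Z-ia}{1-\alpha Z}\,,\qquad Q=\frac{e-ig}{\Xi}\,.
\label{eq:weight}
\end{equation}
The complex endpoint is defined by expanding in $a$. Each order is then an ordinary distribution on the half-axis $Z\geq0$. It is conserved, because $\delta C^{ab}$ and $\delta F$ are gauge invariant on this background.

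The precise statement is the following. \emph{At every order in $a$, any solution of the linearised Einstein-Maxwell equations with source~\eqref{eq:source} has the curvature~\eqref{eq:PD}, up to terms supported on the axis and a source-free field.} The source-free field is the usual freedom in the boundary conditions. We prove this in appendix~\ref{app:matching}.

The proof uses four properties of the weight, which follow directly from eq.~\eqref{eq:weight}:
\begin{equation}
\begin{gathered}
w(\sigma_*)=0\,,\qquad w'\propto N\,,\qquad
w'(\sigma_*)=\mu\equiv\frac{m-in}{\Xi^{3/2}}\,,\\
w''+kw=\frac{(m-in)(\alpha-i\kappa a)}{\Xi^2}=\text{const}\,.
\end{gathered}
\label{eq:wprops}
\end{equation}
It also uses an identity on $\Pi$. Linearising eq.~\eqref{eq:structure} there gives
\begin{equation}
\begin{gathered}
\d\,\delta\theta^0=\theta^3\wedge\delta\omega^{03}+\delta\theta^3\wedge\omega^{03}\,,\\
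\delta C^{03}=\d\,\delta\omega^{03}+k\,\delta(\theta^3\wedge\theta^0)\,,\qquad
\delta C^{12}=\d\,\delta\omega^{12}\,.
\end{gathered}
\end{equation}
Since $w'\propto N$, we have $w'\omega^{03}=w''\theta^0$, and hence
\begin{equation}
w\,\delta C^{03}=\d\big(w\,\delta\omega^{03}-w'\delta\theta^0\big)+(w''+kw)\,\delta(\theta^3\wedge\theta^0)\,.
\label{eq:linStokes}
\end{equation}
Thus a weighted curvature integral contains a point mass at its edge and a string along its length.

\section{Nonlinear interactions}
\label{sec:action}

Now take an arbitrary background, and a worldline $x(\tau)$ carrying an orthonormal frame $e_a(\tau)$. The frame is an independent variable: $e_0$ is the direction of the momentum and $e_3$ that of the spin. Following ref.~\cite{GMOOV}, we send out the geodesic with tangent $e_3$ from each $x(\tau)$ and parallel-transport the frame along it. This gives a worldsheet $\Sigma$ with coordinates $(\sigma,\tau)$. We assume that the fields are analytic and that these geodesics extend to the complex values of $\sigma$ used below. Otherwise our equations hold as formal series in the spin.

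Given a mass $M$, spin $s$, real charge $Q$ and tension $T$, define $f(\sigma)$ by
\begin{equation}
f''+kf=T\,,\qquad f(0)=0\,,\qquad f'(0)=M\,.
\label{eq:f}
\end{equation}
Let $\sigma_*$ be the root of $f(\sigma_*)=is$ that vanishes with $s$, and put $\mu=f'(\sigma_*)$. The first integral of eq.~\eqref{eq:f} gives $\mu^2=M^2+2iTs+ks^2$. Our action is
\begin{equation}
\begin{gathered}
I=\int_{\sigma=0}\!\big({-M}\theta^0-s\,\omega^{12}+QA\big)
+\int_{\Sigma[0,\sigma_*]}\!\cF^++\int_{\Sigma[0,\bar\sigma_*]}\!\cF^-\,,\\
\cF^\pm=(f\mp is)\,C^\pm+QF^\pm\,.
\end{gathered}
\label{eq:action}
\end{equation}
The first term is the standard action of a spinning particle~\cite{Kunzle}. In a real background the other two are complex conjugates, so $I$ is real. When $T\neq0$ we also attach a Nambu-Goto string of tension $T$ to the worldline.

Parallel transport makes the structure equations abelian on $\Sigma$. Indeed, $\theta^0,\theta^1,\theta^2$ and all the $\omega^{ab}$ vanish on $\partial_\sigma$. They are therefore multiples of $\d\tau$, and the wedge product of any two of them is zero. With $\theta^3(\partial_\sigma)=1$, eq.~\eqref{eq:structure} gives, without approximation,
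\begin{equation}
\d\theta^0=\d\sigma\wedge\omega^{03}\,,\qquad
\d\omega^{03}=C^{03}-k\,\d\sigma\wedge\theta^0\,,\qquad
\d\omega^{12}=C^{12}\,.
\end{equation}
Consider the one-form $\beta=f\omega^{03}-f'\theta^0-s\,\omega^{12}+QA$. The terms in $\d\beta$ proportional to $f'$ cancel, leaving
\begin{equation}
\begin{aligned}
\d\beta&=fC^{03}-s\,C^{12}+QF-(f''+kf)\,\d\sigma\wedge\theta^0\\
&=\cF^++\cF^--T\,\d\sigma\wedge\theta^0\,.
\end{aligned}
\end{equation}
At $\sigma=0$, $\beta$ is the worldline Lagrangian in eq.~\eqref{eq:action}. At $\sigma_*$ its two connection terms combine into $is\Gamma^3$. Stokes' theorem on $\Sigma[0,\sigma_*]$ now yields
\begin{equation}
I=\int_{\sigma=\sigma_*}\!\big({-\mu}\,\theta^0+is\,\Gamma^3+QA\big)
+\int_{\Sigma[\sigma_*,\bar\sigma_*]}\!\cF^-
-T\int_{\Sigma[\sigma_*,0]}\!\d\sigma\wedge\theta^0\,.
\label{eq:exact}
\end{equation}
This holds for every framed worldline in every background. The last term prolongs the string to $\sigma_*$. For $k=T=0$, eq.~\eqref{eq:exact} is the chiral form of Kim's action~\cite{Kim1,Kim3}.

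In a self-dual background $\cF^-$ vanishes. For a free probe, $T=0$, we are left with
\begin{equation}
I=\int_{\sigma=\sigma_*}\!\big({-\mu}\,\theta^0+is\,\Gamma^3+QA\big)\,.
\label{eq:shifted}
\end{equation}
This is the exact NJ shift at any $\Lambda$. Anti-self-dual backgrounds behave in the same way at $\bar\sigma_*$.

\subsection{Linearised limit}

We next check that eq.~\eqref{eq:action} describes the right object. The PD solution has no NUT charge when $n=-\alpha am$~\cite{GP}. In that case the weight~\eqref{eq:weight} has a constant imaginary part:
\begin{equation}
w=f-is\,,\qquad f=\frac{m}{\Xi^2}\,\frac{Z+\alpha a^2}{1-\alpha Z}\,.
\end{equation}
Set $g=0$ and place $\sigma=0$ at $Z=-\alpha a^2$. By eq.~\eqref{eq:wprops}, this $f$ solves eq.~\eqref{eq:f}, with
\begin{equation}
M=\frac{m\sqrt{1-\kappa\alpha^2a^4}}{\Xi^2}\,,\qquad
s=\frac{ma}{\Xi^2}\,,\qquad T=\frac{m\alpha}{\Xi}\,,\qquad Q=\frac e\Xi\,.
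\label{eq:dictionary}
\end{equation}
Our two definitions of $\sigma_*$ and of $\mu$ then agree.

In the background~\eqref{eq:frame}, put the particle at $\sigma=0$ and let the string cover the part $\sigma>0$ of $\Pi$. This solves the equations of motion: the surface is totally geodesic, the spin is parallel, and the forces balance because $MN'/N=f''=T$ at $\sigma=0$. The forms $\cF^\pm$ vanish in the background, so the displacement of $\Sigma$ by a perturbation matters only at second order. We may therefore linearise on the fixed surface $\Pi$.

Apply eq.~\eqref{eq:linStokes} with $f$ in place of $w$, add the spin and Maxwell terms, and integrate over $\sigma>0$. The result is
\begin{equation}
\int_{\sigma=0}\delta\beta-T\,\delta(\text{area})=-\int_{\Pi[0,\infty)}\big(\delta\cF^++\delta\cF^-\big)\,.
\end{equation}
Adding the two worldsheet terms of eq.~\eqref{eq:action} gives exactly the source~\eqref{eq:source}. General $n$ and $g$ are reached, at the linear level, by multiplying $w$ and $Q$ by phases. This is the duality rotation familiar from flat space~\cite{EHKMO,GMOOV}.

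The dictionary~\eqref{eq:dictionary} passes two independent checks. At $\alpha=0$, the values $M=m/\Xi^2$ and $s=Ma$ are the energy and angular momentum of Kerr-AdS~\cite{GPP}. For $\alpha\neq0$, the angle $8\pi T$ is the conical deficit in eq.~(21) of ref.~\cite{GP}, at linear order.

\subsection{Single-Weyl effective operators}

For a free black hole $f=M\sin(\sqrt k\,\sigma)/\sqrt k$, so that
\begin{equation}
\sigma_*=\frac{i}{\sqrt k}\arsinh(\sqrt k\,a)\,,\qquad \mu=M\sqrt{1+ka^2}\,.
\end{equation}
Both the length of the shift and the mass on the shifted line depend on $\Lambda$. In AdS, with $k=-1/L^2$, we have $\sigma_*=iL\arcsin(a/L)$. This is purely imaginary, with $\mu\neq0$, precisely in the range $|a|<L$ of the Kerr-AdS metric.

To first order in the Weyl tensor we may evaluate the worldsheet term on the free trajectory, since the difference is removed by a redefinition of the worldline variables. Then $\partial_\tau=Ne_0$ and
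\begin{equation}
2C^+(\partial_\sigma,\partial_\tau)=N\mathcal E\,,\qquad \mathcal E=C_{0303}+iC_{1203}\,.
\end{equation}
Setting $Z=iax$ gives $wN\d\sigma=Ma^2(1-x)\,\d x$. We expand $\mathcal E$ along the geodesic as $e^{\sigma\nabla_3}\mathcal E$, with the derivatives acting on the Weyl tensor, and find
\begin{equation}
\begin{gathered}
I_{\text{int}}=Ma^2\int\!\d\tau\,\Re\sum_{j=0}^\infty\frac{c_j}{(j+2)!}\,(ia\nabla_3)^j\mathcal E\,,\\
c_j=(j+1)(j+2)\int_0^1\!\d x\,(1-x)\bigg[\frac{\arsinh(\sqrt k\,ax)}{\sqrt k\,a}\bigg]^j\,.
\end{gathered}
\end{equation}
These are the Wilson coefficients of Kerr-(A)dS, in the basis where no traces are subtracted from the derivatives. The first is $c_0=1$ for every $\Lambda$, and in general
\begin{equation}
c_j=1-\frac{j(j+1)(j+2)}{18(j+3)(j+4)}\,\Lambda a^2+\mathcal O(\Lambda^2a^4)\,.
\end{equation}
At $\Lambda=0$ they all equal one, which is the Kerr tower of refs.~\cite{LS,GMOOV}.

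\section{Chiral equations of motion}
\label{sec:eom}

From now on the probe is free and the background is self-dual. Transport from $\sigma=0$ to $\sigma_*$ is invertible, its inverse being transport by $-\sigma_*$. We may therefore use the position $z(\tau)$ and frame at $\sigma_*$ as our variables. The Lagrangian~\eqref{eq:shifted} has the pole-dipole form $p_a\theta^a-\frac12S_{ab}\omega^{ab}+QA$, with
\begin{equation}
p=\mu\,e_0\,,\qquad \tfrac12S_{ab}\,\theta^a\wedge\theta^b=-is\,B^3\,.
\end{equation}
Varying the position and frame gives the Mathisson-Papapetrou equations~\cite{Kunzle}
\begin{equation}
\dot p_a=-\tfrac12R_{abcd}\,\dot z^bS^{cd}+QF_{ab}\,\dot z^b\,,\qquad
\dot S^{ab}=p^a\dot z^b-p^b\dot z^a\,,
\end{equation}
where dots on tensors are covariant derivatives. Here they are exact, with no higher multipoles omitted.

Since $S$ is anti-self-dual, the second equation requires $(p\wedge\dot z)^+=0$. Contracting with $p$, and using $p^2=-\mu^2\neq0$, shows that $\dot z$ is parallel to $p$. Also, the self-dual Weyl tensor annihilates $S$, so $\frac12R_{abcd}S^{cd}=kS_{ab}$. Treating two-forms as matrices and fixing the parameter, we obtain
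\begin{equation}
\dot z=p\,,\qquad \dot p=(QF-kS)\,p\,,\qquad \dot S=0\,.
\label{eq:eom}
\end{equation}

For $k=0$ the spin drops out of the force, as in refs.~\cite{Kim1,Kim3}. For $k\neq0$ it acts as a uniform anti-self-dual field which the particle carries along. Take $Q=0$, and let $u=p/\mu$ and $\mathcal A=\nabla_uu=-kSu/\mu$. As a matrix, $S^2=-s^2$, so
\begin{equation}
\nabla_u\mathcal A=\mathcal A^2\,u\,,\qquad
\mathcal A^2=-\frac{k^2s^2}{\mu^2}=-\frac{k^2a^2}{1+ka^2}\,.
\end{equation}
This is the equation of a conformal circle in an Einstein space~\cite{DT}. Conversely, initial data $u\perp\mathcal A$ determine a unique anti-self-dual $S$. Every timelike conformal circle with this value of $\mathcal A^2$ therefore occurs.

\subsection{Conserved quantities}

Let the background now be a self-dual member of the Kerr-Newman-NUT-(A)dS family. The self-dual PD metric can also be brought to this form~\cite{NH}. We use the following standard facts~\cite{Carter,FKK}. There is a two-form $h$ with
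\begin{equation}
\nabla_ch_{ab}=g_{ca}\xi_b-g_{cb}\xi_a\,,\qquad\text{that is,}\qquad\nabla_Vh=V\wedge\xi\,.
\label{eq:CKY}
\end{equation}
The vector $\xi$ is Killing and commutes with a second Killing vector $\chi$. Both preserve $h$ and $A$. Write $H=h^+$, $K=h^-$ and $\ip UV=\frac14U_{ab}V^{ab}$. Then $QF=qH/\ip HH^{3/2}$ for a constant $q$. Finally, geodesics have the four independent constants $p^2$, $\xi\cdot p$, $\chi\cdot p$ and
\begin{equation}
\cC_0=\tfrac12\big[(H-K)p\big]^2=p\cdot HKp+\tfrac12p^2\big(\ip HH+\ip KK\big)\,.
\end{equation}

Put $\eta=\ip SK$ and $\nu=\ip H{QF}$. We claim that the following are exactly conserved by eq.~\eqref{eq:eom}:
\begin{equation}
\begin{aligned}
E&=\xi\cdot p-2k\eta-2\nu\,,\\
\cR&=p\cdot HSp+p^2\eta\,,\\
\cC&=\cC_0-2\,\xi\cdot HSp-2E\eta-2k\eta^2-2ks^2\ip HH\,.
\end{aligned}
\label{eq:constants}
\end{equation}
They generalise the energy, the R\"udiger constant~\cite{Rudiger} and the Carter constant. For $Q=0$, $\cR$ is an instance of Tod's first integral for conformal circles~\cite{Tod}.

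We need some algebra. Two-forms of opposite duality commute, and those of equal duality obey $UV+VU=-2\ip UV$. For any vector $V$,
\begin{equation}
\begin{aligned}
p\cdot(p\wedge\xi)^\pm V&=\tfrac12\big[p^2\,\xi\cdot V-(p\cdot\xi)\,p\cdot V\big]\,,\\
\xi\cdot(p\wedge\xi)^\pm V&=\tfrac12\big[(p\cdot\xi)\,\xi\cdot V-\xi^2\,p\cdot V\big]\,.
\end{aligned}
\label{eq:algebra}
\end{equation}
We also need the two-form $P$ defined by $\nabla_V\xi=PV$. The Ricci identity applied to eq.~\eqref{eq:CKY} reads $[kU+W(U),h]=[U,P]$ for every two-form $U$, where $W$ is the Weyl operator. Taking $U$ anti-self-dual gives $P^-=kK$. Taking $U$ self-dual and pairing with $H$ gives $[P^+,H]=0$. Hence, for some function $\phi$,
\begin{equation}
\nabla_V\xi=(kK+\phi H)V\,.
\label{eq:dxi}
\end{equation}

Along the motion $\dot H=(p\wedge\xi)^+$ and $\dot K=(p\wedge\xi)^-$. It follows that
\begin{equation}
\begin{aligned}
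\xi\cdot Sp&=-2\dot\eta\,,&\qquad \xi\cdot QFp&=2\dot\nu\,,\\
\xi\cdot Hp&=-\frac{\d}{\d\tau}\ip HH\,,&\qquad \xi\cdot Kp&=-\frac{\d}{\d\tau}\ip KK\,.
\end{aligned}
\end{equation}
The first line gives $\dot E=0$. Next, $\dot p\cdot HSp=0$, because $H$ is antisymmetric and $FH$ is a multiple of the identity. Eq.~\eqref{eq:algebra} gives $p\cdot\dot HSp=-p^2\dot\eta$, so $\dot\cR=0$.

In $\dot\cC_0$ the terms containing $\dot H$ and $\dot K$ cancel in the same way, and
\begin{equation}
\dot\cC_0=2\,\dot p\cdot HKp=2k\,p\cdot SHKp\,.
\end{equation}
So the geodesic Carter constant, which suffices at $k=0$, fails for $k\neq0$. To repair it, differentiate $\xi$, $H$ and $p$ in turn in $\xi\cdot HSp$:
\begin{equation}
\begin{aligned}
\frac{\d}{\d\tau}(\xi\cdot HSp)
&=k\,p\cdot SHKp+\tfrac12(\xi\cdot p)\,\xi\cdot Sp+\big(ks^2\,\xi\cdot Hp-\nu\,\xi\cdot Sp\big)\\
&=\tfrac12\dot\cC_0-(E+2k\eta)\,\dot\eta-ks^2\frac{\d}{\d\tau}\ip HH\,.
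\end{aligned}
\end{equation}
The function $\phi$ has dropped out because $Hp\cdot HSp=\ip HH\,p\cdot Sp=0$. This equation is the statement $\dot\cC=0$.

For $s\neq0$ the phase space of $(z,p,S)$, with $\ip SS=s^2$, has ten dimensions. Let $J$ be the Noether charge of $\chi$. The charges $E$ and $J$ generate commuting symmetries of all the background data, so they Poisson-commute with each other and with $p^2$, $\cR$ and $\cC$. We have just shown that $p^2$ commutes with $\cR$ and $\cC$. Appendix~\ref{app:bracket} shows that $\{\cC,\cR\}=0$.

These five functions are also independent. At large $p$, the suitably rescaled functions $p^2,E,J,\cC$ tend to the four geodesic constants. Those do not involve $S$, whereas $\cR$ depends on its direction. By analyticity, independence holds on a dense open set. \emph{The motion is therefore Liouville integrable, for any spin and any $\Lambda$.}

In real backgrounds, such constants have been constructed as truncated series in the spin: to second order in Kerr~\cite{CDV} and in Einstein spaces with a Killing-Yano tensor~\cite{RID}, and to fourth order in Kerr~\cite{Ramond}. Our argument needs self-duality but no truncation. It applies equally to eq.~\eqref{eq:eom} in Euclidean signature, where all the variables can be real. There it proves that conformal circles of fixed acceleration are integrable on self-dual Kerr-NUT metrics with $\Lambda\neq0$. Dunajski and Tod proved the corresponding result for Ricci-flat Taub-NUT~\cite{DT}.

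\section{Discussion}
\label{sec:discussion}

The cosmological constant and the acceleration both enter the worldsheet through the equation $f''+kf=T$. We arrived at its solution in two ways. In section~\ref{sec:source} the weight was read from the black hole's own field, being proportional to $\lambda^3/\Omega$ on the axis. In section~\ref{sec:action} it was the function for which Stokes' theorem moves the action to the far edge of the worldsheet. Their agreement is why the NJ shift survives at $\Lambda\neq0$. Geodesic motion of the shifted line, on the other hand, is special to $\Lambda=0$.

Several questions remain. Operators containing both self-dual and anti-self-dual curvature affect none of our results, so we have not fixed them. At $\Lambda=0$, curvature-squared operators have been determined through fourth order in spin by matching to the black hole~\cite{BDHJ}. A similar calculation in Kerr-(A)dS would fix the mixed terms and test our same-chirality ones. We have treated NUT and magnetic charge only as linear sources. Finally, eq.~\eqref{eq:exact} holds for $T\neq0$, but we have not solved the coupled motion of the black hole and its string.

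\appendix

\section{Pleba\'nski-Demia\'nski matching calculation}
\label{app:matching}

We prove that the source~\eqref{eq:source} produces the fields~\eqref{eq:PD}. Write out the real part as a sum of two terms, and then continue to $a=-ib$ with $b$ real and small. The two sheets now end on the real curves $Z=\pm b$, and the source is a complex-valued distribution. The field $\Psi_{\text{PD}}$ is singular only on the curve $\gamma=\{X=Y=0,\,Z=b\}$. We return to real $a$ at the end. Gravity and electromagnetism decouple at linear order, and we begin with gravity.

\paragraph{The field equation.}
Let $D=\d+[\Gamma,\,\cdot\,]$ be the background derivative, where $[U,V]^i=i\epsilon^{ijl}U^j\wedge V^l$. Its curvature is $kB^i$. We use the standard facts~\cite{Plebanski} that $DB^i=0$, that $B^i\wedge B^j=2i\delta^{ij}\,\text{vol}$, and that the algebraic map $U\mapsto[U,B]$ on triples of one-forms is invertible.

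For any compactly supported triple of one-forms $v^i$, decompose
\begin{equation}
Dv^i=\delta_vB^i+\psi^{ij}B^j\,.
\label{eq:decomp}
\end{equation}
Here $\psi$ is symmetric and trace-free, and $\delta_vB$ is induced by a variation of the coframe. The 18 components on the left split uniquely into ten for the metric, three for a chiral frame rotation and five for $\psi$.

A solution of the linearised Einstein equations has $C^i=\Psi^{ij}B^j+\rho^i$. The Ricci part $\rho^i$ is a multiple of $B^i$ plus a self-dual form. Thus $\psi^{ij}B^j\wedge\rho^i=0$. Varying $B^i\wedge B^j\propto\delta^{ij}$ also gives $\delta_vB^i\wedge\Psi^{ij}B^j=0$. The Bianchi identity $\int Dv^i\wedge C^i=0$ therefore becomes
\begin{equation}
\int Dv^i\wedge\Psi^{ij}B^j=-\int\delta_vB^i\wedge C^i=8\pi i\,\delta_vI\,.
\label{eq:weak}
\end{equation}
The last step is the Einstein equation. Indeed, the Einstein-Hilbert action is $\frac1{8\pi i}\int B^i\wedge(C^i+\frac k2B^i)$, and its variation is $\frac1{8\pi i}\int\delta B^i\wedge C^i$.

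Two solutions of eq.~\eqref{eq:weak} differ by a source-free field. It is enough to show that $\Psi_{\text{PD}}$, plus a term supported on $\Pi$, is one solution.

\paragraph{Reduction of the source to $\gamma$.}
The connection varies according to $D\delta_vB+[\delta_v\Gamma,B]=0$. Since $DDv=-k[v,B]$, eq.~\eqref{eq:decomp} gives
\begin{equation}
[\delta_v\Gamma-kv,B]=D(\psi B)\,.
\end{equation}
Write $\simeq$ for equality up to terms linear in $\psi$ and its derivatives. Then $\delta_v\Gamma\simeq kv$, and so
\begin{equation}
\delta_vC^i=D\delta_v\Gamma^i-k\,\delta_vB^i\simeq0\,.
\end{equation}
In particular $\delta_vC^-\simeq0$ and $\delta_vC^+\simeq\delta_vC^{03}$. On $\Pi$ we also have $\delta_v(\theta^3\wedge\theta^0)=-\delta_vB^3\simeq-\d v^3$. Eqs.~\eqref{eq:wprops} and~\eqref{eq:linStokes} now give
\begin{equation}
\delta_vI\simeq-\int_{\Pi[\sigma_*,\infty)}w\,\delta_vC^{03}
\simeq-\int_\gamma\big[\mu\,\delta_v\theta^0+(w''+kw)\,v^3\big]\,.
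\end{equation}
The omitted terms are a distribution supported on $\Pi$, acting on $\psi$. For any symmetric trace-free $\Psi_{\text c}$ we have $Dv^i\wedge\Psi_{\text c}^{ij}B^j=2i\psi^{ij}\Psi_{\text c}^{ij}\,\text{vol}$. Hence there is a contact term $\Psi_{\text c}$, supported on $\Pi$, such that
\begin{equation}
8\pi i\,\delta_vI=-8\pi i\int_\gamma\big[\mu\,\delta_v\theta^0+(w''+kw)\,v^3\big]+\int Dv^i\wedge\Psi_{\text c}^{ij}B^j\,.
\label{eq:reduced}
\end{equation}

\paragraph{The singularity of the field.}
Rescale $(t,X,Y,Z-b)$ by constants to obtain coordinates $x^a$ with $\theta^a=\d x^a$ on $\gamma$. Since $\cN=\sqrt\Xi$ on $\gamma$, eq.~\eqref{eq:lambda} gives $\bv\lambda=\Omega\sqrt\Xi\,\bv x+\mathcal O(\bv x^2)$. Thus
\begin{equation}
\Psi_{\text{PD}}^{ij}=\mu\,\frac{3x^ix^j-\bv x^2\delta^{ij}}{|\bv x|^5}+\mathcal O(|\bv x|^{-2})\,.
\end{equation}
The leading term has zero angular average, so $\Psi_{\text{PD}}$ defines a principal-value distribution. Away from $\gamma$ it obeys the vacuum Bianchi identity $D(\Psi_{\text{PD}}B)=0$. Therefore $\int Dv\wedge\Psi_{\text{PD}}B$ is the limit of a boundary integral of $v\wedge\Psi_{\text{PD}}B$ over the tube $|\bv x|=\varepsilon$, whose area is of order $\varepsilon^2$.

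The leading part of this integral is the one for a Schwarzschild mass $\mu$ in flat space. Its value is given by eq.~\eqref{eq:weak} for that solution, whose source is $-\mu\int\theta^0$. The corrections of order $|\bv x|^{-2}$ see only the value of $v$ on $\gamma$. The flat and curved expressions for $\delta_v\theta^0$ on $\gamma$ differ by a connection term, which again involves only $v$. So $\int Dv\wedge\Psi_{\text{PD}}B$ equals $-8\pi i\mu\int_\gamma\delta_v\theta^0$, up to terms on $\gamma$ with no derivatives of $v$. Comparing with eq.~\eqref{eq:reduced}, there are coefficients $j^{ia}$ such that
\begin{equation}
\int Dv^i\wedge(\Psi_{\text{PD}}+\Psi_{\text c})^{ij}B^j-8\pi i\,\delta_vI=\int_\gamma\d x^0\,j^{ia}v^i_a\,.
\label{eq:remainder}
\end{equation}

\paragraph{The remainder vanishes.}
If $v^i=D\varphi^i$, then $Dv=k[B,\varphi]$ is a frame rotation of $B$. If $v^i=B^i(V,\,\cdot\,)$ for a vector field $V$, then $Dv$ is a diffeomorphism of $B$ combined with a rotation. In both cases $\psi=0$ and $\delta_vI=0$, so the left side of eq.~\eqref{eq:remainder} is zero.

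Use the first choice, with $\varphi^i$ vanishing on $\gamma$ and having arbitrary transverse derivatives. It shows that the spatial components $j^{il}$ vanish. The second choice has $v^i_0=-V^i$, and shows that $j^{i0}=0$. Thus $\Psi_{\text{PD}}+\Psi_{\text c}$ solves eq.~\eqref{eq:weak}.

\paragraph{The Maxwell field.}
Take $\delta_vA=v$ for a test one-form $v$. Maxwell's equations make $\int\d v\wedge F^-$ a fixed multiple of $\delta_vI$. Terms in $\delta_vI$ that are linear in $(\d v)^-$ are absorbed into a contact term in $F^-$. Modulo these, $\delta_vF^+\simeq\d v$, so $\delta_vI\simeq Q\int_\gamma v$. The form $F^-_{\text{PD}}$ is closed away from $\gamma$, and near $\gamma$ it equals $-\frac12Q\,x^iB^i/|\bv x|^3+\mathcal O(|\bv x|^{-1})$. Its tube integral is that of a point charge $Q$, as required.

\paragraph{Real spin.}
All the distributions above depend smoothly on $b$. The identities we have proved therefore hold for each Taylor coefficient in $b$. Off the axis, these coefficients are those of the analytic functions~\eqref{eq:PD}. Setting $b=ia$ completes the proof, to all orders in $a$.

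\section{Poisson bracket calculation}
\label{app:bracket}

The one-form in eq.~\eqref{eq:shifted}, with $p$ unconstrained, is the symplectic potential. A function $G(z,p,S)$ generates the covariant flow
\begin{equation}
\delta z=v=\frac{\partial G}{\partial p}\,,\qquad
\delta p=-\nabla G+(QF-kS)\,v\,,\qquad
\delta S=\frac12\Big[S,\frac{\partial G}{\partial S}\Big]\,.
\label{eq:flow}
\end{equation}
Here $\nabla G$ is taken with $p$ and $S$ parallel, and $\partial G/\partial S$ is defined using $\ip{\,\cdot\,}{\cdot\,}$. The choice $G=p^2/2$ gives eq.~\eqref{eq:eom}. We show that the flow of $\cR$ preserves $\cC$.

Both functions are homogeneous in $(p,S,q)$, so it suffices to work at $p^2=1$. Since $p^2$ commutes with both, its explicit factors may be set to one before varying.

Identify vectors with complex quaternions, so that $U\cdot V=\Re(\bar UV)$. In this appendix the bar, $\Re$ and $\Im$ refer to the quaternion structure, bold symbols are imaginary quaternions, and $\bv V^2$ means $\bv V\cdot\bv V$. Anti-self-dual forms multiply from the left and self-dual forms from the right:
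\begin{equation}
SV=\bv SV\,,\qquad KV=\bv KV\,,\qquad HV=V\bv H\,.
\end{equation}
Write $\xi=\xi_0+\bv\xi$, and define $\bv L=\bv K-p\bv H\bar p$ and $\mathcal U=\Re(\bar\xi\bv Sp\bv H)$. Then
\begin{equation}
\cR=\bv S\cdot\bv L\,,\qquad
\cC=\tfrac12\bv L^2-2\,\mathcal U-2E\eta-2k\eta^2-2ks^2\bv H^2\,.
\end{equation}
Eq.~\eqref{eq:CKY} becomes $\nabla_V\bv K=\frac12\Im(V\bar\xi)$ and $\nabla_V\bv H=\frac12\Im(\bar\xi V)$.

Choose the frame so that $p=1$ at the point considered. Then $\nabla_V\bv L=-\bv V\times\bv\xi$, and the flow~\eqref{eq:flow} of $\cR$ is
\begin{equation}
v=2\bv S\bv H\,,\qquad
\delta p=\bv\xi\times\bv S+2ks^2\bv H-2\nu\bv S\,,\qquad
\delta\bv S=\bv S\times\bv L\,.
\end{equation}
By the Jacobi identity,
\begin{equation}
\delta\bv L=-2(\bv S\times\bv H)\times\bv\xi-2\,\delta p\times\bv H
=2(\bv H\times\bv\xi)\times\bv S+4\nu\,\bv S\times\bv H\,.
\end{equation}
With $D_1=\bv K\cdot(\bv S\times\bv H)$ and $D_2=(\bv S\times\bv L)\cdot(\bv H\times\bv\xi)$, we find
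\begin{equation}
\delta\big(\tfrac12\bv L^2\big)=2D_2+4\nu D_1\,,\qquad
\delta\eta=s^2\,\bv\xi\cdot\bv H-D_1\,,\qquad
\delta\big(\bv H^2\big)=2\bv H^2\,\bv\xi\cdot\bv S\,.
\end{equation}

The variation of $\xi$ does not contribute to $\delta\,\mathcal U$, because $v\cdot\nabla_v\xi=0$. The other three factors contribute
\begin{equation}
\begin{aligned}
\delta\bv S:&\quad D_2+\xi_0D_1\,,\\
\delta\bv H:&\quad(\bv\xi\cdot\bv S)\,\mathcal U\,,\\
\delta p:&\quad-(\bv\xi\cdot\bv S)\,\mathcal U-(\xi_0-2\nu)\,s^2\,\bv\xi\cdot\bv H-2ks^2\bv H^2\,\bv\xi\cdot\bv S\,.
\end{aligned}
\end{equation}
Collecting terms and using $\delta E=0$, we obtain
\begin{equation}
\delta\cC=2\,(\xi_0-2\nu-2k\eta-E)\,\delta\eta\,.
\end{equation}
Since $\xi_0=\xi\cdot p$, this vanishes by the definition~\eqref{eq:constants} of $E$. Hence $\{\cC,\cR\}=0$.

\end{document}
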